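# Matrix models for the full Gromov–Witten theory of $\mathbf P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Eguchi and Yang conjectured that a one-matrix integral with a logarithmic potential computes all descendant Gromov–Witten invariants of $\mathbf P^1$. We prove this in all genera, with their potential unchanged, for a discrete eigenvalue measure that agrees with Lebesgue measure to all orders in $1/N$. For Lebesgue measure on positive matrices the statement is false. We also construct a Kontsevich-type integral for the full equivariant theory. The previously proved matrix models covered only the stationary sector and its extension by the puncture operator.

## 1. Results

### 1.1 Background

Let $\omega\in H^2(\mathbf P^1)$ be the point class, and let

$$F=\sum_{g,d}\hbar^{2g-2}\Big\langle\exp\sum_{k\ge0}\big(t_k\tau_k(1)+u_k\tau_k(\omega)\big)\Big\rangle_{g,d}$$

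be the full descendant potential. We call $t_1,t_2,\dots,u_0,u_1,\dots$ the *couplings*. By the dimension constraint, the coefficient in $F$ of each monomial in the couplings is a polynomial in $t_0$ and $\hbar^{\pm1}$.

Put $c_k=1+\frac12+\dots+\frac1k$ and $c_0=0$, and let

$$V(x)=-2x(\log x-1)+2\sum_{k\ge1}t_k\frac{x^k}{k!}(\log x-c_k)+\sum_{k\ge0}u_k\frac{x^{k+1}}{(k+1)!}.$$

Eguchi and Yang [EY] conjectured that $e^F$ is the large $N$ expansion of the integral $\int e^{\operatorname{Tr}V(M)/\hbar}dM$ over $N\times N$ matrices, with $t_0=N\hbar$. Their couplings are our $t_k/k!$ and $u_k/k!$. They did not specify how to integrate the multivalued integrand.

The best previous results I know are the following.

- The Toda equations and Virasoro constraints suggested by the integral were proved by other methods [Gi, OP2, OP3, DZ].
- In the stationary sector, where only the $\tau_k(\omega)$ appear, the integral was compared with random partitions in [MN, KS]. Bertola and Ruzza [BR] noted a possible link with the Charlier ensemble and left it open.
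- Alexandrov [Al] and Bertola–Ruzza [BR] proved Kontsevich-type formulas for the stationary sector, close to a proposal in [ADKMV]. Alexandrov's formula also includes $t_0$. He raised the problem of the full equivariant and nonequivariant theories, and noted that the relation to the Eguchi–Yang model was unclear.
- The full theory is computed by topological recursion [FLZ, BN]. Nekrasov [Ne] used the Virasoro constraints to obtain an explicit partition function for target curves; see also [Bu].

Theorems A and B and Proposition 1 below are new. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and $O(N^{-\infty})$ means $O(N^{-D})$ for every $D$.

### 1.2 The Eguchi–Yang conjecture

Put $h_j=j-\frac12$ and $\zeta_k=B_{k+1}(\frac12)/(k+1)$, where $B_k$ is the Bernoulli polynomial. Thus $\zeta_0=0$ and $\zeta_1=-\frac1{24}$. Call a real sequence $\ell_j=h_j+\delta_j$, $j\ge1$, *admissible* if

$$|\delta_j|\le\tfrac14,\qquad \delta_j=O(j^{-\infty}),\qquad \sum_{j\ge1}(\ell_j^k-h_j^k)=\zeta_k\quad(k\ge1).\tag{1}$$

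Such sequences exist (Lemma 3). The last condition cancels the Euler–Maclaurin corrections to the midpoint rule. So $\hbar\sum_jg(\hbar\ell_j)=\int_0^\infty g\,dx+O(\hbar^\infty)$ for every Schwartz function $g$.

Let

$$\varphi(x)=x-\sum_{k\ge1}t_k\frac{x^k}{k!},$$

and let $v$ be its compositional inverse. It is a power series in the $t_k$ with polynomial coefficients. We replace $dx/2\pi$ by the Riemann sum

$$d\nu(x)=\frac{\hbar}{2\pi}\sum_{j\ge1}\delta\big(\varphi(x)-\hbar\ell_j\big)\,dx.$$

With $x_j=v(\hbar\ell_j)$, the eigenvalue form of the Eguchi–Yang integral becomes

$$Z_N=\frac1{N!}\int\Delta^2\prod_{i=1}^Ne^{V/\hbar}d\nu=\sum_{|I|=N}\Delta(x_I)^2\prod_{j\in I}\frac{\hbar}{2\pi}v'(\hbar\ell_j)\,e^{V(x_j)/\hbar}.\tag{2}$$

Here $I$ runs over sets of positive integers. Each Taylor coefficient of (2) in the couplings is an absolutely convergent series.

**Theorem A.** *Fix an admissible sequence and a real number $t_0>2$, and put $\hbar=t_0/N$. As $N\to\infty$,*

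$$\log Z_N=F+\tfrac1{12}\log\hbar+C+O(N^{-\infty})$$

*coefficientwise in the couplings. The constant $C$ depends only on the sequence.*

The coefficients of $F$ are polynomial in $t_0$, so the range $t_0>2$ determines every invariant.

The measure is suggested by the multivaluedness of $V$. Up to polynomial terms, $V=-\varphi(x)\log x^2$, so changing the branch of $\log x^2$ multiplies $e^{V/\hbar}$ by $e^{2\pi im\varphi/\hbar}$. By Poisson summation, the alternating sum over all branches is supported on $\varphi(x)\in\hbar(\mathbb Z+\frac12)$. The $\delta_j$ correct for the endpoint $x=0$.

The nodes of $\nu$ move with the couplings. Some such dependence is necessary.

**Proposition 1.** *Let $t_0\ge6$. Theorem A fails if $\nu$ is replaced by any positive measures $\nu_N$ on $(0,\infty)$ that are independent of the couplings. In particular, it fails for Lebesgue measure.*

*Proof.* The primary genus zero potential is $t_0^2u_0/2+e^{u_0}$. Together with the dilaton equation, this gives $\hbar^2\partial_{u_0}F\to t_0^2/2+1$ and $\hbar^2\partial_{t_1}F\to-2$ at zero couplings. The theorem would therefore imply

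$$\tfrac1N\langle\operatorname{Tr}M\rangle\to \frac{t_0}2+\frac1{t_0}>e,\qquad \tfrac1N\langle\operatorname{Tr}M(\log M-1)\rangle\to-\frac1{t_0}<0.$$

This contradicts Jensen's inequality for the convex function $x(\log x-1)$. ∎

Theorem A also relates the two matrix models. Set $t_k=0$ for $k\ge1$ and $u_k=\hbar\,k!\sum_j\lambda_j^{-k-1}$. The couplings then insert $\prod_j\det(1-M/\lambda_j)^{-1}$ into (2). So the integral of [Al, Theorem 1] at $q=1$, multiplied by $e^{-1/\hbar^2}$, is the large $N$ expansion of the average of this product in the Eguchi–Yang ensemble.

### 1.3 A Kontsevich integral for the full equivariant theory

Let $\mathbb C^*$ act on $\mathbf P^1$ with tangent weight $\epsilon$ at $0$. Let $\mathbf 0,\boldsymbol\infty$ be the classes of the fixed points, so that $\mathbf 0-\boldsymbol\infty=\epsilon\cdot1$. Put

$$\mathcal Z=\exp\sum_{g,d}q^d\Big\langle\exp\sum_{m\ge0}\big(s_m\tau_m(\mathbf 0)+s_m^*\tau_m(\boldsymbol\infty)\big)\Big\rangle_{g,d}\in\mathbb Q[\epsilon][[s,s^*,q]].$$

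We omit $\hbar$ because homogeneity recovers the genus. Substituting $s_m=t_m/\epsilon$ and $s_m^*=u_m-t_m/\epsilon$, and then setting $\epsilon=0$, gives all nonequivariant invariants.

Take variables $w_1,\dots,w_N$ and $w_1^*,\dots,w_{N^*}^*$ near infinity. Define diagonal matrices of size $N+N^*$ by

$$Y_0=\operatorname{diag}\big(\log w_j;\ \log(q/w_l^*)\big),\qquad \Lambda=\operatorname{diag}(w_j;\,w_l^*)-\epsilon Y_0.$$

On Hermitian matrices we use the measure of [Al],

$$d\mu(Y)={\det}^{1/2}\frac{\sinh(\operatorname{ad}_Y/2)}{\operatorname{ad}_Y/2}\,dY,\qquad \int e^{-\operatorname{Tr}Y^2/2}dY=1.$$

**Theorem B.** *Let $\xi_m(w;\epsilon)=\big(-\frac{w}{w-\epsilon}\frac{d}{dw}\big)^m\frac1{w-\epsilon}$, and substitute*

$$s_m=\sum_{j=1}^N\xi_m(w_j;\epsilon),\qquad s_m^*=-\sum_{l=1}^{N^*}\xi_m(w_l^*;-\epsilon).$$

*Then, for all $N,N^*\ge0$,*

$$\mathcal Z=\frac{e^q}{\mathcal N}\int d\mu(Y)\exp\operatorname{Tr}\Big(\Lambda Y-e^Y+qe^{-Y}+\frac\epsilon2Y^2+\frac{N-N^*}2Y\Big).\tag{3}$$

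*The integral means its formal expansion at $Y_0$, defined in §4.1, and $\mathcal N$ is the elementary factor (12).*

Since $\xi_m=m!\,w^{-m-1}+\cdots$ and $N,N^*$ are arbitrary, (3) determines all of $\mathcal Z$. The case $\epsilon=0$, $N^*=0$ is Alexandrov's stationary model.

Both theorems concern Taylor coefficients. I make no claim about large $N$ asymptotics at nonzero numerical values of the couplings.

## 2. The full theory as a sum over partitions

Solving the Virasoro constraints explicitly goes back to Nekrasov [Ne]. We prove the form needed here.

Put $\tilde t_k=t_k-\delta_{k,1}$ and $f(x)=\sum_ku_kx^{k+1}/(k+1)!$. Define

$$G(a)=V(v(a))+2a(\log a-1),\qquad K(a,b)=\log\frac{v(a)-v(b)}{a-b}.$$

Since $\sum_{k\ge1}\tilde t_kv(a)^k/k!=-a$, we have

$$G(a)=f(v(a))-2a\log\frac{v(a)}a-2a-2\sum_{k\ge1}\tilde t_kc_k\frac{v(a)^k}{k!}.\tag{4}$$

Thus $G$ and $K$ are power series in the couplings with polynomial coefficients, and both vanish at zero couplings. For a linear functional $p$ on polynomials, put

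$$Q(p)=\hbar^{-1}p\big(G(\hbar a)\big)+(p\otimes p)\big(K(\hbar a,\hbar b)\big).$$

For a partition $\lambda$ and $n=t_0/\hbar$, define $p_\lambda$ by

$$p_\lambda(a^k)=\frac{B_{k+1}(n+\frac12)}{k+1}+\sum_{i\ge1}\Big[(n+\lambda_i-i+\tfrac12)^k-(n-i+\tfrac12)^k\Big].$$

In particular $p_\lambda(1)=n$.

**Proposition 2.** *We have*

$$e^F=\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2\hbar^{-2|\lambda|}e^{Q(p_\lambda)}.\tag{5}$$

*Proof.* We compare the degree $d$ part of $e^F$ with the terms $|\lambda|=d$.

By the dimension constraint, $\hbar$ is restored on the left by substituting $t_k\mapsto\hbar^{k-1}t_k$ and $u_k\mapsto\hbar^ku_k$, and multiplying by $\hbar^{-2d}$. This substitution sends $v(a)$ to $v(\hbar a)/\hbar$. By (4), the same rule holds on the right. So we may take $\hbar=1$.

First set $t_k=0$ for $k\ge1$, so that $Q(p_\lambda)=p_\lambda(f)$. At $t_0=0$, formula (5) is the Gromov–Witten/Hurwitz correspondence [OP1; OP3, Theorem 1]. For $k\ge1$ we have $\partial_np_\lambda(a^k)=kp_\lambda(a^{k-1})$. Hence $e^{p_\lambda(f)}$ is killed by the string operator

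$$\partial_{t_0}-\sum_ku_{k+1}\partial_{u_k}-t_0u_0.$$

This proves (5) for all $t_0$ when the other $t_k$ vanish.

By [OP3, Theorem 3], each degree part of $e^F$ is killed by the operators

$$L_k=X_k+2\sum_{l\ge1}\tilde t_l\frac{c_{k+l}-c_{l-1}}{(l-1)!}P_{k+l}+\sum_{\substack{i+j=k\\i,j\ge0}}P_iP_j\qquad(k\ge0).$$

Here $P_0=t_0$, $P_j=j!\,\partial_{u_{j-1}}$ for $j\ge1$, and

$$X_k=\sum_{l\ge1}\frac{(k+l)!}{(l-1)!}\big(\tilde t_l\,\partial_{t_{k+l}}+u_{l-1}\partial_{u_{k+l-1}}\big).$$

The only term of $L_k$ that lowers the total degree in $t_1,t_2,\dots$ is $-(k+1)!\,\partial_{t_{k+1}}$. A solution is therefore determined by its restriction to $t_1=t_2=\dots=0$. It remains to show that $L_ke^{Q(p_\lambda)}=0$.

Direct differentiation gives $X_k\varphi=x^{k+1}\varphi'$ and $X_kV=x^{k+1}V'-g_k$, where

$$g_k(x)=2\sum_{l\ge1}\tilde t_l\frac{c_{k+l}-c_{l-1}}{(l-1)!}x^{k+l}.$$

The first identity gives $X_kv=-v^{k+1}$. Hence

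$$X_kG=-g_k\circ v,\qquad X_kK=-\sum_{i+j=k}v(a)^iv(b)^j.$$

Also $P_je^{Q(p_\lambda)}=p_\lambda(v^j)e^{Q(p_\lambda)}$ for all $j\ge0$, and $p_\lambda(v^j)$ does not depend on $u$. So the contribution of $X_k$ cancels the other two terms of $L_k$. ∎

As a check, the coefficient of $t_3$ in $Q(p_\emptyset)$ at $t_0=0$, $\hbar=1$ is $-\frac{11}{18}\zeta_3+\frac16\zeta_1^2=-\frac1{240}$. This agrees with $\langle\tau_3(1)\rangle_{2,0}=-2\int_{\overline{\mathcal M}_{2,1}}\psi^3\lambda_1$.

## 3. Proof of Theorem A

We compare (2) with (5) term by term. With overwhelming probability all nodes near the origin are occupied. On that event, condition (1) makes the two sums agree to all orders.

**Lemma 3.** *Admissible sequences exist.*

*Proof.* Start with $\delta_1=-\frac1{24}$ and all other $\delta_j=0$. This solves the moment equation in (1) for $k=1$.

Let $D\ge2$. Suppose that finitely many nodes have been moved and that the equations with $k<D$ hold. Let $E$ be the amount missing from the left side of the $D$-th equation. Choose $J$ larger than every index used so far, and replace $h_J,h_{2J},\dots,h_{DJ}$ by the roots of

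$$\prod_{i=1}^D(x-h_{iJ})-E/D.$$

By Newton's identities, the power sums of degree less than $D$ are unchanged, and the $D$-th increases by $E$.

Substituting $x=Jy-\frac12$ shows that, for large $J$, the new roots are real and have moved by $O(J^{1-D})$. So we can arrange $|\delta_j|\le\frac14j^{2-D}$ at these $D$ nodes. Doing this for every $D$ gives (1). ∎

Put $\theta=1/\hbar=N/t_0$, and let

$$\mathbb P(\lambda)=e^{-\theta^2}\theta^{2|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2$$

be the Poissonized Plancherel measure. Fix $\kappa$ with $2/t_0<\kappa<1$. Call $\lambda$ *good* if it has at most $\kappa N$ rows.

**Lemma 4.** *For some $c>0$, $\mathbb P(\lambda\text{ is not good})=O(e^{-cN})$.*

*Proof.* By [BOO], an integer $x$ belongs to $\{\lambda_i-i\}$ with probability $\sum_{r\ge1}J_{x+r}(2\theta)^2$, where $J_k$ is the Bessel function. Since $\mathbb P$ is invariant under transposition, the probability in question is at most $\sum_{k>\kappa N}kJ_k(2\theta)^2$.

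Cauchy's estimate for $e^{\theta(z-1/z)}=\sum_kJ_k(2\theta)z^k$ gives $|J_k(2\theta)|\le e^{2\theta\sinh s-ks}$ for $s>0$. Choose $s$ so small that $2\sinh s<\kappa t_0s$. ∎

Sets $I$ of $N$ positive integers correspond to partitions with at most $N$ rows, through $I=\{\lambda_i-i+N+1\}_{i\le N}$. Under this correspondence,

$$\frac{\dim\lambda}{|\lambda|!}=\frac{\Delta(I)}{\prod_{j\in I}\Gamma(j)},\qquad \sum_{j\in I}h_j=|\lambda|+\frac{N^2}2,\qquad p_\lambda(a^k)=\zeta_k+\sum_{j\in I}h_j^k.\tag{6}$$

Let $\mu_I(g)=\sum_{j\in I}g(\ell_j)$. By the definitions of $G$ and $K$, the $I$-th term of (2) is its value at zero couplings times $e^{Q(\mu_I)}$. Using (6), we get

$$e^{-\theta^2}Z_N=\sum_I\mathbb P(\lambda)\,r(I)\,e^{Q(\mu_I)},\tag{7}$$

where

$$\log r(I)=2\sum_{\substack{i<j\\i,j\in I}}e_{ij}+\sum_{j\in I}(\gamma_j+2\delta_j\log\theta),$$

$$e_{ij}=\log\frac{\ell_j-\ell_i}{j-i},\qquad \gamma_j=2\log\Gamma(j)-2\ell_j(\log\ell_j-1)-\log2\pi.$$

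**Lemma 5.** *Uniformly in $I$, we have $\log r(I)=O(\log N)$. There is a constant $C$, depending only on the sequence, such that uniformly over good $\lambda$,*

$$\log r(I)=C+\tfrac1{12}\log\hbar+O(N^{-\infty}).$$

*Proof.* Since $|\delta_j|\le\frac14$, we have

$$|e_{ij}|\le2\,\frac{|\delta_i|+|\delta_j|}{j-i}.\tag{8}$$

Put $\rho_j=\gamma_j+2\sum_{i=1}^{j-1}e_{ij}$. We first show that $\rho_j=O(j^{-\infty})$.

Write $h=h_j$. Replacing $\ell_j$ by $h$ and omitting the terms with $i>j/2$ changes $\rho_j$ by $O(j^{-\infty})$. For $i\le j/2$ and fixed $D$,

$$\log\frac{h-\ell_i}{h-h_i}=-\sum_{k=1}^D\frac{\ell_i^k-h_i^k}{kh^k}+O\big(|\delta_i|\,i^Dh^{-D-1}\big).$$

By (1), the sum over these $i$ is $-\sum_{k=1}^D\zeta_k/(kh^k)+O(h^{-D-1})$. Stirling's expansion is

$$\log\Gamma(h+\tfrac12)=h(\log h-1)+\tfrac12\log2\pi+\sum_{k=1}^D\frac{\zeta_k}{kh^k}+O(h^{-D-1}).$$

The two series cancel, so $\rho_j=O(j^{-\infty})$.

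Now write

$$\log r(I)=\sum_{j\in I}(\rho_j+2\delta_j\log\theta)-2\sum_{\substack{i<j\\i\notin I,\ j\in I}}e_{ij}.$$

By (8), the last sum has absolute value at most

$$2\sum_i|\delta_i|(1+\log N)+2\sum_j|\delta_j|(1+\log j).$$

This proves the first claim.

If $\lambda$ is good, then $I$ contains every $j\le(1-\kappa)N$. Only larger indices occur in the last sum, so it is $O(N^{-\infty})$. The first sum may be extended to all $j\ge1$ with the same error. Since $\sum_j\delta_j=-\frac1{24}$, the second claim holds with $C=\sum_j\rho_j$. ∎

*Proof of Theorem A.* Fix a monomial in the couplings. Its coefficient in $e^{Q(p)}$ is a polynomial $\Pi(p)$ in $\hbar^{\pm1}$ and finitely many moments $p(a^k)$. Hence, for some $A$, both $\Pi(\mu_I)$ and $\Pi(p_\lambda)$ are $O((N+|\lambda|)^A)$.

Under $\mathbb P$, the size $|\lambda|$ is Poisson with mean $\theta^2$, so each of its moments grows polynomially in $N$. By Cauchy–Schwarz and Lemmas 4 and 5, partitions that are not good contribute $O(N^{-\infty})$, both to (7) and to $e^{-\theta^2}$ times (5).

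For good $\lambda$, equations (1) and (6) give

$$\mu_I(a^k)-p_\lambda(a^k)=-\sum_{j\notin I}(\ell_j^k-h_j^k)=O(N^{-\infty})$$

uniformly. After enlarging $A$, we get $\Pi(\mu_I)-\Pi(p_\lambda)=(N+|\lambda|)^A\,O(N^{-\infty})$. Lemma 5 and Proposition 2 now give, coefficientwise,

$$e^{-\theta^2}Z_N=e^C\hbar^{1/12}\big(e^{F-\theta^2}+O(N^{-\infty})\big).$$

The series $e^{F-\theta^2}$ has constant term $1$, and each of its coefficients grows at most polynomially in $N$. Taking logarithms therefore preserves the error estimate. ∎

## 4. Proof of Theorem B

We find Gaussian-integral eigenfunctions for the operators of Okounkov and Pandharipande. This gives an explicit form of their dressing operator, which is also studied in [OOP, Ta] and, at $\epsilon=0$, in [Al]. Similar integrals occur in $x$–$y$ duality [ABDKS].

### 4.1 The formal integral

Let $\sigma=\pm1$ and

$$\Phi(\eta)=\Phi_{w,\epsilon}(\eta)=w(e^\eta-1-\eta)-\epsilon\eta^2/2.$$

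Give $\eta$ weight $1$ and $w$ weight $-2$. We use series in $\eta$ and $w^{\pm1}$ with finitely many terms below each weight. For such a series $g$, define

$$\mathbb E^\sigma[g]=\sqrt{\frac{\sigma(w-\epsilon)}{2\pi}}\int e^{-\sigma\Phi(\eta)}g\,d\eta$$

as a formal Gaussian integral. Explicitly, expand $g\exp(-\sigma w\sum_{j\ge3}\eta^j/j!)$, replace $\eta^{2j}$ by $(2j-1)!!\,(\sigma(w-\epsilon))^{-j}$, and replace odd powers by zero. The result is a Laurent series in $w^{-1}$, and $\mathbb E^\sigma$ does not lower weights.

Integration by parts gives $\mathbb E^\sigma[(\partial_\eta-\sigma\Phi')g]=0$. Exponentiating this operator gives, as a power series in $c$,

$$\mathbb E^\sigma\big[e^{\sigma\Phi(\eta)-\sigma\Phi(\eta+c)}g(\eta+c)\big]=\mathbb E^\sigma[g].\tag{9}$$

If $g$ is independent of $w$, differentiation gives

$$\partial_w\mathbb E^\sigma[g]=\mathbb E^\sigma\Big[\Big(\frac1{2(w-\epsilon)}-\sigma(e^\eta-1-\eta)\Big)g\Big].\tag{10}$$

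As in [Al], we read the integral in (3) through its Harish-Chandra–Itzykson–Zuber eigenvalue form,

$$\frac1{\Delta(\Lambda)}\int\prod_{i<j}2\sinh\frac{y_j-y_i}2\ \prod_ie^{\Lambda_iy_i-e^{y_i}+qe^{-y_i}+\frac\epsilon2y_i^2+\frac{N-N^*}2y_i}\frac{dy_i}{\sqrt{2\pi}}.\tag{11}$$

Put $y_j=\log a_j$ and $y_{N+l}=\log(q/b_l)$, where $a_j=w_je^{\eta_j}$ and $b_l=w_l^*e^{\eta_l^*}$. The total exponent, without its last term, becomes

$$S_0+\sum_j\Big(\frac q{a_j}-\Phi_{w_j,\epsilon}(\eta_j)\Big)+\sum_l\Big(\Phi_{w_l^*,-\epsilon}(\eta_l^*)-\frac q{b_l}\Big),$$

where $S_0=\operatorname{Tr}(\Lambda Y_0+\frac\epsilon2Y_0^2)-\sum w_j+\sum w_l^*$. The product of hyperbolic sines, multiplied by $e^{\frac{N-N^*}2\sum y_i}$, becomes

$$\pm q^{-(N^*)^2/2}\Delta(a)\Delta(b)\prod_{j,l}\Big(1-\frac q{a_jb_l}\Big)\prod_ja_j^{1/2}\prod_lb_l^{1/2}.$$

The *expansion at $Y_0$* means formal Gaussian integration in each $\eta_j$ and $\eta_l^*$, order by order in $q$. Set

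$$\mathcal N=c\,q^{-(N^*)^2/2}e^{S_0}\frac{\Delta(w)\Delta(w^*)}{\Delta(\Lambda)}\prod_j\Big(1-\frac\epsilon{w_j}\Big)^{-1/2}\prod_l\Big(1+\frac\epsilon{w_l^*}\Big)^{-1/2}.\tag{12}$$

The fourth root of unity $c$ absorbs the sign above and the phases of the Gaussian contours. Theorem B is then the identity

$$\mathcal Z=e^q\,\mathbb E\bigg[\frac{\Delta(a)\Delta(b)}{\Delta(w)\Delta(w^*)}\prod_{j,l}\Big(1-\frac q{a_jb_l}\Big)\prod_je^{\eta_j/2+q/a_j}\prod_le^{\eta_l^*/2-q/b_l}\bigg].\tag{13}$$

Here $\mathbb E$ applies $\mathbb E^+$ with parameters $(w_j,\epsilon)$ to each $\eta_j$, and $\mathbb E^-$ with parameters $(w_l^*,-\epsilon)$ to each $\eta_l^*$.

### 4.2 The operator formalism

We use the infinite wedge space, with fermions $\psi_k,\psi_k^*$ for $k\in\mathbb Z+\frac12$, vacua $|n\rangle$ and energy operator $H$. Put $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $(1+x)_r=\Gamma(1+x+r)/\Gamma(1+x)$. Define

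$$\mathcal E_r(z)=\sum_ke^{z(k-r/2)}{:}\psi_{k-r}\psi_k^*{:}+\frac{\delta_{r,0}}{\varsigma(z)},\qquad \alpha_r=\mathcal E_r(0)\quad(r\ne0),$$

$$A(z)=\sum_{m\in\mathbb Z}A_mz^{m+1}=\Big(\frac{\varsigma(z)}z\Big)^{\epsilon z}\sum_{r\in\mathbb Z}\frac{\varsigma(z)^r}{(1+\epsilon z)_r}\mathcal E_r(z).$$

Let $A_m^*$ be the adjoint of $A_m|_{\epsilon\to-\epsilon}$, and put $\partial=(\partial_{s_0}-\partial_{s_0^*})/\epsilon$. Okounkov and Pandharipande [OP2] proved that, for $n\in\mathbb Z$,

$$\langle n|e^{\sum s_mA_m}e^{\alpha_1}q^He^{\alpha_{-1}}e^{\sum s_m^*A_m^*}|n\rangle=q^{n^2/2}e^{n\partial}\mathcal Z.\tag{14}$$

See also [Al, §3.1] for this statement.

Write $\psi^+=\psi^*$ and $\psi^-=\psi$, and put $\Psi(g)=\sum_kg(k)\psi_k^\sigma$. A fermion bilinear $B$ defines an operator $B^\sigma$ on functions of $k$ by

$$[B,\Psi(g)]=-\sigma\Psi(B^\sigma g).$$

Then $\alpha_r^\sigma=T^r$, where $(Tg)(k)=g(k-\sigma)$. More generally,

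$$\mathcal E_r(z)^\sigma e^{-\sigma ky}=e^{r(y-\sigma z/2)}e^{-\sigma k(y-\sigma z)}.\tag{15}$$

### 4.3 Eigenfunctions

Define

$$\Omega(X)=\sum_{r\in\mathbb Z}\frac{X^r}{(1+\epsilon z)_r},\qquad \Omega(zw)=\sum_m\Omega_m(w)z^{m+1}.$$

Each $1/(1+\epsilon z)_r$ is a power series in $z$. For $r<0$ it is a polynomial of degree $-r$. Hence $\Omega_m=O(w^{m+1})$ for all $m$. For $m\ge0$, $\Omega_m$ is a polynomial with leading term $w^{m+1}/(m+1)!$ and no constant term. Comparing coefficients gives

$$X\Omega'(X)=(X-\epsilon z)\Omega(X).\tag{16}$$

**Lemma 6.** *The series $f_w(k)=w^{-\sigma k}\,\mathbb E^\sigma[e^{-\sigma k\eta}]$ satisfies $A_m^\sigma f_w=\Omega_m(w)f_w$.*

*Proof.* Equation (16) implies

$$\Omega(Xe^\beta)=\Omega(X)\exp\big(X(e^\beta-1)-\epsilon z\beta\big).$$

This is an identity of power series in $\beta$ and $z$. The product is defined because the second factor has coefficients polynomial in $X$.

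Put $X=zw$, $y=\log w+\eta$ and $\beta=\eta-\sigma z/2+\log(\varsigma(z)/z)$. Then $Xe^\beta=\sigma we^\eta(1-e^{-\sigma z})$. By (15),

$$\begin{aligned}A(z)^\sigma e^{-\sigma ky}&=\Big(\frac{\varsigma(z)}z\Big)^{\epsilon z}\Omega(Xe^\beta)\,e^{-\sigma k(y-\sigma z)}\\&=w^{-\sigma k}\,\Omega(zw)\Big\{e^{\sigma\Phi(\eta)-\sigma\Phi(\eta-\sigma z)}e^{-\sigma k(\eta-\sigma z)}\Big\}.\end{aligned}$$

Take the coefficient of $z^{m+1}$. The coefficient of $z^i$ in the braces has weight at least $-i$, while $\Omega_{m-i}$ has weight at least $2(i-m-1)$. So the sum over $i$ converges in weight, and we may apply $\mathbb E^\sigma$ termwise. By (9), only $i=0$ survives.

On the left, $\mathbb E^\sigma$ commutes with $A_m^\sigma$. Indeed, $A_m^\sigma$ is a series in $T^r$, $r\le m+1$, with coefficients polynomial in $k$. ∎

Write $D_w=\frac w{w-\epsilon}\partial_w$.

**Lemma 7.** *We have $\sum_{m\ge0}\xi_m(w;\epsilon)\,\Omega_m(x)=-\log(1-x/w)$.*

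*Proof.* The $\Omega_m$ with $m\ge0$ form a basis of $x\mathbb Q[\epsilon][x]$. So we can write $-\log(1-x/w)=\sum_{m\ge0}\tilde\xi_m(w)\Omega_m(x)$.

By (16), $D_x\Omega_m=\Omega_{m-1}$ for $m\ge1$. Also $D_x\Omega_0=x/(x-\epsilon)$. Applying $D_x+D_w$ gives

$$\frac{x}{(x-\epsilon)(w-\epsilon)}=\tilde\xi_0\frac x{x-\epsilon}+\sum_{m\ge0}(\tilde\xi_{m+1}+D_w\tilde\xi_m)\,\Omega_m(x).$$

Linear independence gives $\tilde\xi_0=1/(w-\epsilon)$ and $\tilde\xi_{m+1}=-D_w\tilde\xi_m$. ∎

### 4.4 The contribution of one fixed point

For $a=(a_1,\dots,a_N)$, put $\Gamma_\pm(a)=\exp\sum_{r\ge1}\frac{\alpha_{\pm r}}r\sum_ja_j^{-r}$.

**Proposition 8.** *Let $s_m=\sigma\sum_{j=1}^N\xi_m(w_j;\epsilon)$ and $a_j=w_je^{\eta_j}$. Then*

$$\langle n|e^{\sum s_mA_m}=\mathbb E^\sigma\bigg[\frac{\Delta(a)}{\Delta(w)}\prod_je^{(\frac12-\sigma n)\eta_j}\,\langle n|\Gamma_+(a)^\sigma\bigg],\tag{17}$$

*where $\mathbb E^\sigma$ is applied to every $\eta_j$.*

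*Proof.* **Step 1: the identity up to a scalar.** We have $f_w(k)=w^{-\sigma k}(1+O(w^{-1}))$, with coefficients polynomial in $k$. So $f_w=Uw^{-\sigma k}$ for a unique operator $U=1+\sum_{j\ge1}U_j(k)T^{-j}$. Lemma 6 says that $A_m^\sigma U=U\Omega_m(T)$.

Let $B$ be the bilinear with $B^\sigma=-\sigma\log U$, and put $W=e^B$. Since $B$ raises energy, it acts locally nilpotently on finite combinations of basis covectors. Thus $W$ is defined on them, and

$$\langle n|W=\langle n|,\qquad W\Psi(g)W^{-1}=\Psi(Ug).$$

For $m\ge0$, let $\Omega_m(\alpha)$ be obtained from $\Omega_m(w)$ by replacing $w^r$ with $\alpha_r$. The bilinears $A_m$ and $W\Omega_m(\alpha)W^{-1}$ have the same matrix, so they differ by a scalar $\kappa_m$. By Lemma 7,

$$\langle n|e^{\sum s_mA_m}=\prod_jR(w_j)\ \langle n|\Gamma_+(w)^\sigma W^{-1},$$

where $R(w)=\exp\big(\sigma\sum_m\kappa_m\xi_m(w;\epsilon)\big)=1+O(w^{-1})$. The series $R$ does not depend on $n$ or $N$.

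The boson–fermion correspondence gives

$$\langle n-\sigma N|\Psi(a_N^{-\sigma k})\cdots\Psi(a_1^{-\sigma k})=\Delta(a)\prod_ja_j^{\frac12-\sigma n}\,\langle n|\Gamma_+(a)^\sigma.\tag{18}$$

Take $a=w$ in (18) and multiply on the right by $W^{-1}$. Each fermion on the left becomes

$$\Psi(f_{w_j})=\mathbb E^\sigma\big[\Psi\big((w_je^{\eta_j})^{-\sigma k}\big)\big].$$

Applying (18) again, inside the expectation, proves (17) up to the factor $\prod_jR(w_j)$.

**Step 2: $R=1$.** Take $N=1$ and pair with $|n\rangle$. This gives $z_n=R\,I_n$, where

$$z_n(w)=\langle n|e^{\sum s_mA_m}|n\rangle,\qquad I_n(w)=\mathbb E^\sigma\big[e^{(\frac12-\sigma n)\eta}\big].$$

By the lowest power of $q$ in (14), $z_n$ is the restriction of $e^{n\partial}\mathcal Z$ to $q=0$, $s^*=0$. The operator $\partial$ inserts $\tau_0(1)$, so by the dimension bound each coefficient of $z_n$ is polynomial in $n$. The same holds for $I_n$. We may therefore differentiate $z_n=R\,I_n$ in $n$.

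The equivariant string equation is

$$\partial\mathcal Z=\Big(\sum_m\big(s_{m+1}\partial_{s_m}+s_{m+1}^*\partial_{s_m^*}\big)+\frac\epsilon2\big(s_0^2-(s_0^*)^2\big)\Big)\mathcal Z.$$

Since $s_0=\sigma/(w-\epsilon)$ and $D_ws_m=-s_{m+1}$, it gives

$$(\partial_n+D_w)\log z_n=\frac\epsilon{2(w-\epsilon)^2}+\frac{\sigma n}{w-\epsilon}.$$

On the other hand, (10) and integration by parts give

$$\begin{aligned}(\partial_n+D_w)I_n&=\frac{w\,I_n}{2(w-\epsilon)^2}-\frac1{w-\epsilon}\,\mathbb E^\sigma\big[\sigma\Phi'(\eta)e^{(\frac12-\sigma n)\eta}\big]\\&=\Big(\frac w{2(w-\epsilon)^2}-\frac{\frac12-\sigma n}{w-\epsilon}\Big)I_n.\end{aligned}$$

The two logarithmic derivatives agree. Hence $D_wR=0$, and $R=1$. ∎

### 4.5 Joining the two fixed points

Take $n=0$ in (14). For the left factor, use Proposition 8 with $\sigma=+1$. For the right factor, use its adjoint with $\sigma=-1$ and $\epsilon$ replaced by $-\epsilon$. This gives

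$$\mathcal Z=\mathbb E\bigg[\frac{\Delta(a)\Delta(b)}{\Delta(w)\Delta(w^*)}\,e^{\frac12\sum\eta_j+\frac12\sum\eta_l^*}\,\langle0|\Gamma_+(a)e^{\alpha_1}q^He^{\alpha_{-1}}\Gamma_-(b)^{-1}|0\rangle\bigg].$$

We have $[\alpha_r,\alpha_{-r'}]=r\delta_{r,r'}$ and $q^H\alpha_{-r}=q^r\alpha_{-r}q^H$. So the vacuum expectation equals

$$\exp\sum_{r\ge1}\frac{q^r}r\Big(\delta_{r,1}+\sum_ja_j^{-r}\Big)\Big(\delta_{r,1}-\sum_lb_l^{-r}\Big)=e^{q+\sum_jq/a_j-\sum_lq/b_l}\prod_{j,l}\Big(1-\frac q{a_jb_l}\Big).$$

This is (13), and Theorem B is proved. ∎
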